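# Last-iterate rate and exact step-size range for the inertial forward-reflected-backward method, with application to aggregative games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belgioioso and Grammatico compute generalized Nash equilibria of monotone aggregative games with an inertial forward-reflected-backward (FoRB) method. Their theorem gives convergence without a rate, under a conservative step-size condition. We determine the exact range of step sizes and inertia parameters in which the underlying method converges. Throughout that range, we prove that the residual of the last iterate is $o(1/\sqrt k)$. The exponent is optimal. For general monotone inclusions only best-iterate bounds were previously available for this method, even without inertia.

## 1. Background and results

Let $H$ be a real Hilbert space and $A:H\rightrightarrows H$ a maximally monotone operator. Let $\Omega\supseteq\operatorname{dom}A$ be closed and convex, and let $B:\Omega\to H$ be monotone and $L$-Lipschitz, with $L>0$. Assume that $A+B$ has a zero. For $\theta\in[0,1/3)$ and $x_{-1},x_0\in\Omega$, inertial FoRB is
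$$x_{k+1}=(I+A)^{-1}\big(x_k-2Bx_k+Bx_{k-1}+\theta(x_k-x_{k-1})\big).\tag{1}$$
The step size is absorbed into $A$ and $B$, so $L$ is the step size times the original Lipschitz constant.

### Previously known results

**Step sizes.** Malitsky and Tam [2, Cor. 4.4] prove convergence of (1) for $L<(1-3\theta)/2$. Theorem 1 of Belgioioso and Grammatico [1] applies this result to aggregative games in a preconditioned metric. For $\theta=0$, Shehu [3] recently showed that the bound $1/2$ is sharp.

**Rates.** For FoRB on general inclusions, the known residual bound is $O(1/\sqrt k)$ for the *best* iterate; see [4, Thm. 1] and [5, Table 1]. Last-iterate bounds of this order are known without inertia for two related methods:

* Popov's method for variational inequalities [6, 7]. It uses two projections per step and agrees with FoRB when $A=0$.
* The reflected method, which evaluates $B(2x_k-x_{k-1})$ and agrees with FoRB when $B$ is affine. See [4, Thm. 3] for variational inequalities with $L<\sqrt2-1$, and [5] for inclusions.

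Accelerated methods with iteration-dependent coefficients attain $O(1/k)$ [4, 8, 9]. Those are different algorithms, and their analyses give no rate for (1). To my knowledge, no last-iterate rate for (1) was known for general $A$ and nonlinear $B$, for any step size.

### New results

Put
$$\mu=\frac{1-\theta}{2},\qquad \kappa=\sqrt{L^2+\theta^2},\qquad \gamma=\mu-\kappa .$$
Then $\gamma>0$ if and only if
$$L<L^*(\theta):=\tfrac12\sqrt{(1-3\theta)(1+\theta)}.$$
Define
$$d_k=x_k-x_{k-1},\quad b_k=Bx_k,\quad e_k=b_k-b_{k-1},\quad g_k=e_k-\theta d_k.$$
Iteration (1) is equivalent to
$$r_k:=-2\mu d_k+g_k-g_{k-1}\in(A+B)x_k\qquad(k\ge1).\tag{2}$$

**Theorem 1.** Suppose $L<L^*(\theta)$. Let $x^*$ be a zero of $A+B$, and put $\Delta^2=\|x_0-x^*\|^2+\|d_0\|^2$.

(a) The sequence $(x_k)$ converges weakly to a zero of $A+B$, and $\sum_{k\ge0}\|d_k\|^2\le\Delta^2/\gamma$.

(b) There is a constant $K$, depending only on $\gamma$, such that for every $n\ge0$,
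$$\|r_{n+1}\|^2\le\frac{K}{n+1}\sum_{k\ge\lfloor n/2\rfloor}\|d_k\|^2\le\frac{K\Delta^2}{\gamma(n+1)}.$$
In particular, $\operatorname{dist}(0,(A+B)x_n)=o(1/\sqrt n)$.

One may take $K=160/(\gamma\rho_*^3)$, where $\rho_*=10^{-4}\gamma$ if $\Omega=H$, and $\rho_*=10^{-4}\gamma\exp(-1600/\gamma^2)$ in general. These constants are large and have not been optimized. They do not depend on the dimension or on the operators.

**Theorem 2 (sharpness).** Let $\theta\in[0,1/3)$ and $H=\Omega=\mathbb R^2$.

(a) If $L\ge L^*(\theta)$, some instance has a nonconvergent orbit.

(b) If $L\ge\frac2{\sqrt3}L^*(\theta)$, such an instance exists with $A=0$.

(c) For every $L>0$ there is $c>0$ such that, for all large $n$, some instance with $A=0$ satisfies $\|Bx_n\|\ge c\Delta/\sqrt n>0$.

Thus $L^*(\theta)$ is the exact threshold. It exceeds the previous bound by the factor $\sqrt{(1+\theta)/(1-3\theta)}$, which is unbounded as $\theta\uparrow1/3$. Section 6 gives the resulting improvement of [1, Thm. 1].

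### Method

The main result is Theorem 1(b). We subtract from the orbit an exponential average of its own *future*. The filtered orbit satisfies the linear recursion (2), and we show that it almost inherits the Lipschitz and monotonicity inequalities, with the same constants.

Three ideas come from earlier work. The energy identity (3) is essentially that of [2]. Preserving positivity under an averaging filter is the idea behind Zames–Falb multipliers [10]. Testing averaged monotonicity inequalities at auxiliary points comes from the theory of enlargements [11, 12].

## 2. Convergence

In Sections 2–4 assume $\gamma>0$. Then $L\le\kappa<\mu$ and $1/3<\mu\le1/2$. Since $\langle e_k,d_k\rangle\ge0$,
$$\|g_k\|^2\le\|e_k\|^2+\theta^2\|d_k\|^2\le\kappa^2\|d_k\|^2 .$$

For arbitrary sequences $X_k,G_k$, put
$$D_k=X_k-X_{k-1},\quad R_k=-2\mu D_k+G_k-G_{k-1},\quad P_k=\mu\|X_k\|^2-\langle G_k,X_k\rangle .$$
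Expanding $\langle R_{k+1},X_{k+1}\rangle$ gives
$$P_{k+1}+\mu\|D_{k+1}\|^2+\langle G_k,D_{k+1}\rangle+\langle R_{k+1},X_{k+1}\rangle=P_k.\tag{3}$$

**Proof of Theorem 1(a).** Apply (3) with $X_k=x_k-x^*$ and $G_k=g_k$. We have $\langle r_{k+1},X_{k+1}\rangle\ge0$ and
$$\langle g_k,d_{k+1}\rangle\ge-\tfrac\kappa2(\|d_k\|^2+\|d_{k+1}\|^2).$$
Hence $V_k=P_k+\frac\kappa2\|d_k\|^2$ satisfies
$$V_{k+1}+\gamma\|d_{k+1}\|^2\le V_k,\qquad \tfrac\mu2\|X_k\|^2\le V_k\le\|X_k\|^2+\kappa\|d_k\|^2 .$$
Since $\kappa+\gamma\le1$, this proves the bound on $\sum\|d_k\|^2$. It also shows that $(x_k)$ is bounded, that $r_k\to0$, and that $\|x_k-x^*\|$ converges for every zero $x^*$.

For each $y\in H$, the map $x\mapsto(I+A)^{-1}(y-Bx)$ is a contraction of $\Omega$. Thus $I+A+B$ is onto, and $A+B$ is maximally monotone by Minty's theorem. By (2), every weak cluster point of $(x_k)$ is a zero. Opial's lemma gives weak convergence. ∎

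## 3. Inequalities for the filtered orbit

Extend the orbit to $\mathbb Z$ by $x_k=x_{-1}$ for $k<-1$. Then $d\in\ell^2(\mathbb Z;H)$ and $d_k=0$ for $k<0$. Write $\|\cdot\|_2$ for the $\ell^2(\mathbb Z;H)$ norm. Let
$$t=\gamma/64,\qquad 0<\rho\le\rho_0:=10^{-4}\gamma,\qquad q=1-\rho,\quad p=q^2,\quad\eta=1-p .$$
Note that $\rho\le\eta\le2\rho$. We choose $\rho$ in Lemma 5.

For a bounded sequence $u$, define its future and past averages
$$u_k^+=\rho\sum_{j\ge1}q^{j-1}u_{k+j},\qquad u_k^-=\eta\sum_{j\ge0}p^ju_{k-j}.$$
From now on,
$$X=x-x^+,\quad D=d-d^+,\quad E=e-e^+,\quad G=g-g^+=E-\theta D,$$
$$W=d^+-d^-,\qquad s_k=d_{k+1}-d_k .$$
Averaging commutes with shifts, so $D_k=X_k-X_{k-1}$. From $d_k^+=\rho d_{k+1}+qd_{k+1}^+$ we get
$$qD_{k+1}=d_{k+1}-d_k^+,\qquad s_k=qD_{k+1}-D_k.\tag{4}$$

Set $a_0=1$, and for $j\ge1$ set $a_j=\rho^2q^{j-1}$ and $a_{-j}=\eta^2p^{j-1}$. Then $\sum_{j>0}a_j=\rho$ and $\sum_{j<0}a_j=\eta$. Summation by parts gives
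$$d_k^+=\sum_{j>0}a_j(x_{k+j}-x_k)=-\rho X_k,\qquad d_k^-=-\sum_{j<0}a_j(x_{k+j}-x_k).\tag{5}$$
The same sums, with $b$ in place of $x$, give $e_k^\pm$.

Define the nonnegative quantities
$$\beta_{ij}=\langle b_i-b_j,x_i-x_j\rangle,\qquad \bar\beta_k=\rho\sum_{h\ge1}q^{h-1}\beta_{k,k+h},\qquad \varepsilon_k=\sum_{i<j}a_ia_j\beta_{k+i,k+j}.$$
Split $\varepsilon_k=\varepsilon_k'+\varepsilon_k''$, where $\varepsilon_k'=\sum_{j\ne0}a_j\beta_{k,k+j}$ and $\varepsilon_k''$ contains the pairs with $i,j\neq0$.

For absolutely summable real weights with $\sum c_i=0$, direct expansion gives
$$\Big\langle\sum_ic_ib_i,\sum_jc_jx_j\Big\rangle=-\sum_{i<j}c_ic_j\beta_{ij}.\tag{6}$$
Apply (6) to the weights representing $-d_k^-$ and $W_k$ in (5). Only the weight on $x_k$ is negative, so
$$\langle e_k^-,d_k^-\rangle\ge-\varepsilon_k'',\qquad\langle e_k^+-e_k^-,W_k\rangle\ge-\varepsilon_k''.\tag{7}$$
Next apply (6) to $-D_k=x_{k-1}-(1+\rho)x_k+\sum_{j>0}a_jx_{k+j}$. This gives
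$$\langle E_k,D_k\rangle=(1+\rho)\Big(\beta_{k-1,k}+\sum_{j>0}a_j\beta_{k,k+j}\Big)-\nu_k,\qquad 0\le\nu_k\le2\varepsilon_{k-1},\tag{8}$$
where
$$\nu_k=\sum_{j>0}a_j\beta_{k-1,k+j}+\sum_{0<i<j}a_ia_j\beta_{k+i,k+j}.$$
The bound on $\nu_k$ follows from $a_j=a_{j+1}/q$ for $j>0$, and $q^{-2}\le2$.

The next lemma is the key step. Let $\chi=0$ if $\Omega=H$, and $\chi=1$ otherwise.

**Lemma 3.** For every $k\in\mathbb Z$,
$$\langle G_k,D_{k+1}\rangle\ge-\tfrac\kappa2\big(\|D_k\|^2+\|D_{k+1}\|^2\big)-Z_k,$$
where
$$Z_k=\rho\|D_k\|^2+2t\|s_k\|^2+2\chi\|s_k\|\|W_k\|+\tfrac3t(\varepsilon_{k-1}+\varepsilon_k).$$

**Proof.** Fix $k$ and omit it from $D_k,E_k,W_k,d_k^\pm,e_k^\pm$. Put $D'=qD_{k+1}$.

*Step 1: a test direction.* Choose $\tau\in[0,1]$ minimizing $\|D'-\tau D\|$, and let $U=D'-\tau D$. By (4), $\|U\|\le\|s_k\|$. Optimality of $\tau$ gives
$$\langle D,U\rangle\le\tau\langle D,U\rangle,\qquad \tau\langle D,U\rangle\ge0.$$
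Using these facts, $\theta\le\kappa$, and Cauchy–Schwarz in $\mathbb R^2$, we get
$$\begin{aligned}L\|D\|\|U\|+\theta\langle D,D'\rangle&=\|D\|\big(L\|U\|+\theta\tau\|D\|\big)+\theta\langle D,U\rangle\\&\le\kappa\|D\|\sqrt{\|U\|^2+\tau^2\|D\|^2}+\kappa\tau\langle D,U\rangle\\&\le\tfrac\kappa2\big(\|D\|^2+\|D'\|^2\big).\end{aligned}\tag{9}$$

*Step 2: an approximate Lipschitz inequality.* We claim that
$$\langle E,U\rangle\ge-L\|U\|\big(\|D\|+3\chi\|W\|+2t\|U\|\big)-\tfrac2t(\varepsilon_{k-1}+\varepsilon_k).\tag{10}$$
The claim involves only differences. We may therefore translate $\Omega$ and subtract a constant from $B$ so that $x_k=0$ and $B0=0$.

For $y\in\Omega$, sum the inequalities $\langle By-b_{k+j},y-x_{k+j}\rangle\ge0$ with weights $a_j$, first over $j>0$ and then over $j<0$:
$$\langle By,\rho y-d^+\rangle-\langle e^+,y\rangle+\sum_{j>0}a_j\beta_{k,k+j}\ge0,\tag{11}$$
$$\langle By,\eta y+d^-\rangle+\langle e^-,y\rangle+\sum_{j<0}a_j\beta_{k,k+j}\ge0.\tag{12}$$

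*Case $\Omega=H$.* Take $y=(tU-D)/(1+\rho)$. Monotonicity between $y$ and $x_{k-1}=-d_k$ gives $\langle By+e_k,y+d_k\rangle\ge0$. Add this to (11), multiply by $1+\rho$, and use (8):
$$(1+\rho)t\langle By,U\rangle+t\langle E,U\rangle+\nu_k\ge0 .$$
Since $(1+\rho)\|By\|\le L(\|D\|+t\|U\|)$, this proves (10).

*General case.* We use the three points
$$tW,\qquad z=t(U+W),\qquad z'=-d^-+ptW .$$
By (4),
$$U+W=(x_{k+1}-d^-)+\tau(d^++x_{k-1}).$$
So, by (5), each of the three points is a nonnegative combination of the $x_j$. The total weights are at most $t(\rho+\eta)$, $t(2+\rho+\eta)$ and $\eta+t(\rho+\eta)$, all less than 1. Since $\Omega$ is closed, convex and contains $0$, all three points lie in $\Omega$.

Add (11) at $z$, $1/p$ times (12) at $z'$, and $\langle Bz-Bz',z-z'\rangle\ge0$. The vectors paired with $Bz'$ and $Bz$ are, respectively,
$$(z'+d^-)/p-z=-tU,\qquad(1+\rho)z-z'-d^+=(1+\rho)tU-cW,$$
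where $c=1-(\rho+\eta)t\in[0,1]$. We obtain
$$\begin{aligned}t\langle Bz'+e^+,U\rangle\le{}&(1+\rho)t\langle Bz,U\rangle-c\langle Bz,W\rangle\\&-t\langle e^+-e^-,W\rangle-\tfrac1p\langle e^-,d^-\rangle+\tfrac1p\varepsilon_k' .\end{aligned}$$
By (7), the second line is at most $(t+1/p)\varepsilon_k\le2\varepsilon_k$. Also $\|Bz\|\le Lt(\|U\|+\|W\|)$. Since $\langle B(tW),W\rangle\ge0$,
$$-\langle Bz,W\rangle\le-\langle Bz-B(tW),W\rangle\le Lt\|U\|\|W\|.$$
Therefore
$$\langle Bz'+e^+,U\rangle\le L\|U\|\big((1+2t)\|W\|+2t\|U\|\big)+2\varepsilon_k/t .$$
Finally, $E=(Bz'-b_{k-1})-(Bz'+e^+)$, and
$$\|Bz'-b_{k-1}\|\le L\|z'+d_k\|=L\|D+(1+pt)W\|.$$
Since $2+3t\le3$, this proves (10).

*Step 3: conclusion.* We have
$$q\langle G_k,D_{k+1}\rangle=\langle E,U\rangle+\tau\langle E,D\rangle-\theta\langle D,D'\rangle .$$
By (8)–(10), $L\le1/2$ and $\|U\|\le\|s_k\|$, the right side is at least
$$-\tfrac\kappa2\big(\|D\|^2+q^2\|D_{k+1}\|^2\big)-\tfrac32\chi\|s_k\|\|W\|-t\|s_k\|^2-\tfrac5{2t}(\varepsilon_{k-1}+\varepsilon_k).$$
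Divide by $q$, and use $q\ge5/6$ and $\kappa/(2q)\le\kappa/2+\rho$. ∎

The next two lemmas show that the errors $Z_k$ are small in total.

**Lemma 4.** $\sum_{k\in\mathbb Z}\varepsilon_k\le6\rho\sum_{k\in\mathbb Z}\bar\beta_k$.

**Proof.** Grouping pairs by their lag gives
$$\sum_k\varepsilon_k=\sum_{h\ge1}\Big(\sum_ia_ia_{i+h}\Big)\sum_k\beta_{k,k+h}.$$
Put $w_h=\rho^2q^{h-1}$. In $\sum_i a_ia_{i+h}$, the ranges $i=0$, $i=-h$, $i>0$ and $i<-h$ contribute at most $w_h$, $4w_h$, $\rho w_h$ and $8\rho w_h$, respectively. The range $-h<i<0$ contributes
$$\eta^2\rho^2\sum_{j=1}^{h-1}q^{2j-2}q^{h-j-1}\le(4\rho/q)\,w_h .$$
The total is at most $6w_h$. ∎

**Lemma 5.** There is $\rho\in[\rho_*,\rho_0]$, possibly depending on the orbit, such that
$$\chi\|s\|_2\|W\|_2\le\tfrac\gamma8\|D\|_2^2 .$$

**Proof.** If $\chi=0$ or $s=0$, take $\rho=\rho_0$. Otherwise, complexify $H$ and let $\hat d$ be the Fourier transform of $d$. On $[-\pi,\pi]$ put
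$$dm=\|\hat d(\omega)\|^2\,\frac{d\omega}{2\pi},\qquad\zeta=\exp(i\omega),\qquad\xi=|1-\zeta|^2\in[0,4].$$
The filters taking $d$ to $D$ and to $W$ have symbols
$$\frac{1-\zeta}{1-q\zeta},\qquad\frac{\rho\zeta}{1-q\zeta}-\frac{\eta}{1-p\bar\zeta}=\frac{(1-q^3)(\zeta-1)}{(1-q\zeta)(1-p\bar\zeta)} .$$
Moreover, $|1-q\zeta|^2=\rho^2+q\xi$ and $|1-p\bar\zeta|^2=\eta^2+p\xi$.

Let $f(\rho)=\int\xi/(\rho^2+\xi)\,dm>0$. Plancherel's theorem gives
$$\|D\|_2^2\ge f(\rho)\ge\tfrac15\|s\|_2^2,\qquad\|W\|_2^2\le\frac9{q^3}\int\frac{\rho^2\xi}{(\rho^2+\xi)^2}\,dm\le-5\rho f'(\rho).$$
Suppose the assertion fails for every $\rho\in[\rho_*,\rho_0]$. Then, on this interval,
$$\rho\,(1/f)'(\rho)\ge\frac{\|W\|_2^2}{5f(\rho)^2}>\frac{\gamma^2}{320\|s\|_2^2}.$$
The sequence $s$ does not depend on $\rho$, and $\log(\rho_0/\rho_*)=1600/\gamma^2$. Integration therefore gives $1/f(\rho_0)>5/\|s\|_2^2$, a contradiction. ∎

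Fix this $\rho$. By (4), $\|s\|_2\le2\|D\|_2$. Also $\rho+8t\le\gamma/4$ and $36\rho/t\le1/4$. Lemmas 4 and 5 now give
$$\sum_{k\in\mathbb Z}Z_k\le\frac\gamma2\|D\|_2^2+\frac14\sum_{k\in\mathbb Z}\bar\beta_k .\tag{13}$$

## 4. The last-iterate rate

We first show that all later increments are controlled by an exponentially weighted sum of the early ones.

**Proposition 6.** Every orbit of (1) satisfies
$$\sup_{n\ge0}\|d_n\|^2\le\frac{20}{\gamma\rho_*^2}\sum_{j\ge0}(1-\rho_*)^j\|d_j\|^2 .$$

**Proof.** *Step 1: filtered monotonicity.* For $k\ge1$ let $R_k=r_k-r_k^+$. By (2), $R_k=-2\mu D_k+G_k-G_{k-1}$. Hence (3) holds for the filtered sequences for all $k\ge0$.

For $i,j\ge1$ put $\varphi_{ij}=\langle r_i-r_j,x_i-x_j\rangle$. Monotonicity of $A$ gives $\varphi_{ij}\ge\beta_{ij}$. For $k\ge1$ define
$$T_k=\rho\sum_{h\ge1}q^{h-1}\varphi_{k,k+h}\ge\bar\beta_k,$$
and put
$$\mathcal T=\sum_{k\ge1}T_k,\qquad\mathcal D=\sum_{k\ge1}\|D_k\|^2 .$$
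Both sums are finite, because $d$ and $r$ are square summable and $\sum_{k\ge1}\varphi_{k,k+h}\le2h\|r\|_2\|d\|_2$.

Identity (6), with $r$ in place of $b$, gives
$$\langle R_k,X_k\rangle=T_k-Q_k,\qquad Q_k=\sum_{i\ge1}\rho q^{2i-1}T_{k+i}\ge0 .$$
Since $\sum_{i\ge1}\rho q^{2i-1}=q/(1+q)\le1/2$, we have $\sum_{k\ge1}Q_k\le\mathcal T/2$.

*Step 2: the energy estimate.* Put
$$\mathcal I=|P_0|+\sum_{k\le0}\big(\|D_k\|^2+\bar\beta_k\big).$$
Step 4 shows that this is finite. Sum (3) over $0\le k<n$, and use Lemma 3, (13) and Step 1:
$$P_n+\gamma\sum_{k=1}^n\|D_k\|^2+\sum_{k=1}^nT_k\le\mathcal I+\frac\gamma2\mathcal D+\frac34\mathcal T .\tag{14}$$
As $n\to\infty$, both $X_n=-d_n^+/\rho$ and $G_n$ tend to $0$, so $P_n\to0$. Hence
$$\tfrac\gamma2\mathcal D+\tfrac14\mathcal T\le\mathcal I.$$
Combining this with (14) gives, for every $n\ge0$,
$$P_n\le4\mathcal I,\qquad\|D_n\|^2\le2\mathcal I/\gamma .$$

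*Step 3: return to the increments.* Let $S=\sup_n\|d_n\|<\infty$. Then $\|G_n\|\le2\kappa S\le S$, so
$$\tfrac13\|X_n\|^2-S\|X_n\|\le P_n\le4\mathcal I .$$
It follows that $\|X_n\|\le3S+\sqrt{12\mathcal I}$. By (5), $d_n=D_n-\rho X_n$, and so
$$S\le\sqrt{2\mathcal I/\gamma}+3\rho S+\rho\sqrt{12\mathcal I}.$$
Since $\rho\le10^{-4}$ and $\gamma\le1/2$, this implies $S^2\le4\mathcal I/\gamma$.

*Step 4: the initial terms.* Let
$$M=\sum_{j\ge0}q^j\|d_j\|^2,\qquad N_k=\sum_{i\ge1}q^{i-1}\|d_{k+i}\|^2.$$
For $k\le0$ we have $N_k\le2q^{|k|}M$, so $\sum_{k\le0}N_k\le2M/\rho$. Jensen's inequality gives $\|d_k^+\|^2\le\rho N_k$ and $\|g_k^+\|^2\le\kappa^2\rho N_k$. Consequently
$$\sum_{k\le0}\|D_k\|^2\le6M,\qquad\|X_0\|^2\le\frac{2M}\rho,\qquad\|G_0\|^2\le M,\qquad|P_0|\le\frac{2M}\rho .$$
Apply Young's convolution inequality to the sequences $(q^{j/2})_{j\ge0}$ and $(q^{(i-1)/2}\|d_{k+i}\|)_{i\ge1}$. This gives
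$$\bar\beta_k\le L\rho\sum_{h\ge1}q^{h-1}\Big(\sum_{i=1}^h\|d_{k+i}\|\Big)^2\le\frac{L\rho N_k}{(1-\sqrt q)^2}\le\frac{2N_k}\rho .$$
Thus $\mathcal I\le(6+2/\rho+4/\rho^2)M\le5M/\rho^2$, and $S^2\le20M/(\gamma\rho^2)$. This bound can only increase when $\rho$ is replaced by $\rho_*$. ∎

**Proof of Theorem 1(b).** Every shift of an orbit is an orbit. So for $0\le m\le n$, Proposition 6 gives
$$\sup_{i\ge n}\|d_i\|^2\le\frac{20}{\gamma\rho_*^2}\sum_{j\ge0}(1-\rho_*)^j\|d_{m+j}\|^2 .$$
Sum over $\lfloor n/2\rfloor\le m\le n$. There are at least $(n+1)/2$ such values of $m$, and each $\|d_k\|^2$ receives total weight at most $1/\rho_*$. Hence
$$\sup_{i\ge n}\|d_i\|^2\le\frac{40}{\gamma\rho_*^3(n+1)}\sum_{k\ge\lfloor n/2\rfloor}\|d_k\|^2 .$$
By (2), $\|r_{n+1}\|\le(2\mu+2\kappa)\sup_{i\ge n}\|d_i\|$, and $2\mu+2\kappa\le2$. By part (a), the tail sum is at most $\Delta^2/\gamma$ and tends to $0$. ∎

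## 5. Proof of Theorem 2

The examples are rotations, as in Shehu's treatment of $\theta=0$ [3]. Identify $\mathbb R^2$ with $\mathbb C$. Multiplication by a purely imaginary number is maximally monotone. If $Bx=bx$ and $x_k=w^{-k}$, the vector in (2) is $r_k=\psi x_k$, where
$$\psi=-2\mu(1-w)+(b-\theta)(1-w)^2 .$$
Thus $(x_k)$ is an orbit for the operator $Ax=(\psi-b)x$.

**(a)** Take $b=-iL$ and $w=\exp(-i\phi)$. Using $\operatorname{Re}(1-w)=\frac12|1-w|^2$ and $(1-w)^2=-w|1-w|^2$, we get
$$\operatorname{Re}\psi=|1-w|^2(\theta\cos\phi+L\sin\phi-\mu).$$
The last factor attains the value $\kappa-\mu\ge0$ in $(0,\pi/2]$ and is negative at $\pi$. So it vanishes at some $\phi\in(0,\pi)$. For this $\phi$, the number $\psi-b$ is purely imaginary, and the orbit $w^{-k}$ does not converge.

**(b)** We have $A=0$ exactly when
$$(1-w)(1-\theta w)+bw(2-w)=0.\tag{15}$$
Let $|w|=1$ and $u=\operatorname{Re}w$. The solution $b$ of (15) satisfies
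$$\operatorname{Re}b=-\frac{(1-u)(2u-1-3\theta)}{5-4u},\qquad|b|^2=\frac{(2-2u)(1-2\theta u+\theta^2)}{5-4u}.$$
Choose $u=(1+3\theta)/2<1$. Then $b$ is purely imaginary and $|b|^2=(1-3\theta)(1+\theta)/3\le L^2$. The orbit $w^{-k}$ does not converge.

**(c)** At $b=0$, equation (15) has the simple root $w=1$. For $b=i/\sqrt n$ with $n$ large, it therefore has a root
$$w=1+\frac b{1-\theta}+O(1/n).$$
Then $|w|=1+O(1/n)$, so $\sqrt n\,|Bx_n|=|w|^{-n}$ is bounded away from $0$. Also $|b|\le L$ for large $n$, and $\Delta\to1$. ∎

Lower bounds of the type in (c) are known for stationary methods [13]; the short proof is included for completeness.

## 6. Aggregative games

Consider the setting of [1]. Agent $i\in\{1,\dots,N\}$ minimizes $h_i(x_i)+f_i(x_i,\operatorname{avg}(x))$ over $x_i\in\Omega_i$, subject to $Cx=\sum_iC_ix_i\le c$. We keep Assumptions 1–4 of [1]:

* Each $h_i$ is continuous and convex. The second cost term is continuously differentiable and convex in the agent's own decision.
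* Each $\Omega_i$ is nonempty, closed and convex, and Slater's condition holds.
* The pseudo-gradient $F=(F_i)_i$ of the smooth terms is monotone and $\ell$-Lipschitz on $\boldsymbol\Omega=\prod_i\Omega_i$.
* A variational generalized Nash equilibrium (v-GNE) exists.

With $h(x)=\sum_ih_i(x_i)$, the KKT operator is $T=T_1+T_2$, where
$$T_1(x,\lambda)=(F(x),c),$$
$$T_2(x,\lambda)=\big(\partial h(x)+N_{\boldsymbol\Omega}(x)+C^\top\lambda\big)\times\big(N_{\mathbb R^m_{\ge0}}(\lambda)-Cx\big).$$
By [1, Prop. 1 and Lemma 2], $T_2$ is maximally monotone, and the $x$-components of the zeros of $T$ are exactly the v-GNE.

Write $\omega^k=(x^k,\lambda^k)$ and $\tilde\omega^k=\omega^k+\theta(\omega^k-\omega^{k-1})$. The iteration analyzed in [1] is
$$\begin{aligned}x_i^{k+1}&=\operatorname{prox}_{\alpha_ih_i+\iota_{\Omega_i}}\!\big(\tilde x_i^k-\alpha_i(2F_i(x^k)-F_i(x^{k-1})+C_i^\top\tilde\lambda^k)\big),\\ \lambda^{k+1}&=\big[\tilde\lambda^k+\tfrac\sigma N\big(C(2x^{k+1}-\tilde x^k)-c\big)\big]_+ .\end{aligned}\tag{16}$$
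It has fixed steps and uses one communication round per iteration. The printed pseudocode in [1] differs slightly; see the remark below.

Theorem 1 of [1] requires $\delta>2\ell/(1-3\theta)$ in the following statement and gives no rate.

**Theorem 7.** Let $\theta\in[0,1/3)$ and
$$\delta>\frac{2\ell}{\sqrt{(1-3\theta)(1+\theta)}},\qquad0<\alpha_i\le\frac1{\|C_i\|+\delta},\qquad0<\sigma\le\frac N{\sum_i\|C_i\|+\delta}.$$
Then the iterates (16) converge to a zero $(x^*,\lambda^*)$ of $T$, where $x^*$ is a v-GNE, and
$$\|[Cx^k-c]_+\|\le\operatorname{dist}(0,T\omega^k)=o(1/\sqrt k).$$
For every $\theta\in[0,1/3)$, convergence can fail if the constant $2$ in the condition on $\delta$ is replaced by any constant below $\sqrt3$.

**Proof.** Let
$$\Phi=\begin{pmatrix}\operatorname{diag}(\alpha_i^{-1}I)&-C^\top\\-C&(N/\sigma)I\end{pmatrix}.$$
Since $2\langle C_ix_i,\lambda\rangle\le\|C_i\|(\|x_i\|^2+\|\lambda\|^2)$, we have $\Phi\succeq\delta I$. The optimality conditions of (16) read
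$$0\in\Phi(\omega^{k+1}-\tilde\omega^k)+T_2\omega^{k+1}+2T_1\omega^k-T_1\omega^{k-1}.$$
This is (1) in the inner product $\langle\Phi\,\cdot,\cdot\rangle$, with $A=\Phi^{-1}T_2$, $B=\Phi^{-1}T_1$ and $\Omega=\boldsymbol\Omega\times\mathbb R^m$. All iterates with $k\ge1$ lie in $\Omega$, so we may start from $(\omega^1,\omega^2)$.

In this inner product, $A$ is maximally monotone and $B$ is monotone on $\Omega$. Moreover,
$$\|B\omega-B\omega'\|_\Phi^2\le\delta^{-1}\ell^2\|\omega-\omega'\|^2\le(\ell/\delta)^2\|\omega-\omega'\|_\Phi^2 .$$
Theorem 1 therefore applies with $L=\ell/\delta<L^*(\theta)$. Since $\Phi r_k\in T\omega^k$, it gives convergence and the residual rate. The bound on the constraint violation holds because every vector in $N_{\mathbb R^m_{\ge0}}(\lambda^k)$ is nonpositive.

For the last claim, take two agents with $\Omega_i=\mathbb R$ and costs $\pm\ell x_1x_2$. This game is aggregative, since $x_1x_2=x_i(2\operatorname{avg}(x)-x_i)$. Take $C=0$, $c=1$, $\lambda^{-1}=\lambda^0=0$ and $\alpha_i=1/\delta$. Then (16) reduces to (1) on $\mathbb C$ with $A=0$ and $b=-i\ell/\delta$. At
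$$\delta=\frac{\sqrt3\,\ell}{\sqrt{(1-3\theta)(1+\theta)}},$$
the orbit in Theorem 2(b), or its complex conjugate, is a nonconvergent orbit. ∎

Thus the dependence on $\theta$ is optimal up to a constant factor even within aggregative games. The constant $2$ is exact for general monotone inclusions. For games, the best constant lies in $[\sqrt3,2]$, and we do not determine it.

**Remark (the pseudocode in [1]).** Iteration (16) is the componentwise form of the compact iteration used in the proof of [1, Thm. 1]. The printed Algorithm 5 has $C_i^\top\lambda^k$ and $2x^{k+1}-x^k$ in place of $C_i^\top\tilde\lambda^k$ and $2x^{k+1}-\tilde x^k$. The two agree if $\theta=0$ or $C=0$, but the tildes are needed in general.

For example, take one agent minimizing $-x$ subject to $x\le0$, with $\alpha=\sigma=1/(1+\delta)$. Here $\ell$ and $\delta$ may be arbitrarily small. Near the KKT point $(0,1)$, the printed iteration is affine with characteristic polynomial
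$$(z-1)^2(z-\theta)^2+\alpha^2z^2(2z-1).$$
For $\theta=0.3$ and $\alpha$ near $1$, sign changes give roots in $(0,0.16)$ and $(0.16,0.5)$. Their product is below $0.08$, while the product of all four roots is $0.09$. Hence some root lies outside the unit disc, and the KKT point is unstable.

## References

1. G. Belgioioso, S. Grammatico, *Semi-decentralized generalized Nash equilibrium seeking in monotone aggregative games*, arXiv:2003.04031.
2. Y. Malitsky, M. K. Tam, *A forward-backward splitting method for monotone inclusions without cocoercivity*, SIAM J. Optim. 30 (2020), 1451–1472.
3. Y. Shehu, *The sharp step-size constant for one-call reflection splittings on monotone inclusions*, arXiv:2609.18373.
4. Y. Cai, W. Zheng, *Accelerated single-call methods for constrained min-max optimization*, ICLR 2023, arXiv:2210.03096.
5. Q. Tran-Dinh, N. Nguyen-Trung, *Revisiting extragradient-type methods, Part 1: Generalizations and sublinear convergence rates*, arXiv:2409.16859.
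6. Y. Cai, A. Oikonomou, W. Zheng, *Finite-time last-iterate convergence for learning in multi-player games*, NeurIPS 2022.
7. E. Gorbunov, A. Taylor, G. Gidel, *Last-iterate convergence of optimistic gradient method for monotone variational inequalities*, NeurIPS 2022.
8. R. I. Boţ, D.-K. Nguyen, C. Zong, *Fast reflected forward-backward algorithm: achieving fast convergence rates for convex optimization with linear cone constraints*, arXiv:2412.11505.
9. J. Li, D. Sun, H. Wang, L. Zhang, W. Zhao, *Accelerated reflected splitting with degenerate preconditioning for monotone inclusions*, arXiv:2611.36293.
10. G. Zames, P. L. Falb, *Stability conditions for systems with monotone and slope-restricted nonlinearities*, SIAM J. Control 6 (1968).
11. R. S. Burachik, C. A. Sagastizábal, B. F. Svaiter, *ε-Enlargements of maximal monotone operators: theory and applications*, in *Reformulation: Nonsmooth, Piecewise Smooth, Semismooth and Smoothing Methods*, Kluwer, 1999.
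12. R. D. C. Monteiro, B. F. Svaiter, *On the complexity of the hybrid proximal extragradient method for the iterates and the ergodic mean*, SIAM J. Optim. 20 (2010).
13. N. Golowich, S. Pattathil, C. Daskalakis, *Tight last-iterate convergence rates for no-regret learning in multi-player games*, NeurIPS 2020.
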